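# Repair-Based Query Answering Has a Dichotomy in DL-Lite$_{core}$ but Not in DL-Lite$_{\mathcal R}$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the data complexity of individual ontology-mediated queries under the AR semantics, the standard repair-based semantics for inconsistent description logic knowledge bases. We prove that for every DL-Lite$_{core}$ TBox, possibly with role inclusions, and every Boolean union of conjunctive queries without individual names, AR entailment is in **P** or **coNP**-complete. We then show that role disjointness destroys this dichotomy. Unless **P** = **NP**, a fixed DL-Lite$_{\mathcal R}$ TBox has queries of intermediate complexity, and it is undecidable which of its queries are tractable. The first result combines a new propagation algorithm with the algebraic theory of constraint satisfaction. The second shows that the maximality of repairs lets disjointness axioms detect non-functional data.

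## 1 Introduction

Ontology-mediated query answering needs a way to cope with data that contradicts the ontology. The usual choice is the AR semantics (Lembo et al. 2010), the description logic counterpart of consistent query answering in databases (Arenas, Bertossi, and Chomicki 1999). A query is entailed if it follows from every *repair*, that is, from every maximal consistent subset of the data. The drawback is cost: already for DL-Lite$_{core}$, the problem is **coNP**-complete in data complexity. See Bienvenu and Bourgaux (2016) for a survey.

Bienvenu, Bourgaux, and Kozhemiachenko (2024) proposed a cheaper alternative based on four-valued paraconsistent logic, with $\mathbf{AC}^0$ data complexity for DL-Lite$_{\mathcal R}$. They also showed that its "exactly true" answers approximate the repair-based ones neither from above nor from below. A user who wants AR answers must therefore still compute them, and needs to know whether the worst case applies to the ontology and query at hand. This raises the *dichotomy question*: is AR entailment, for each fixed TBox and query, either tractable or **coNP**-complete?

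Earlier answers concern TBoxes that mention only concept names. Bienvenu (2012) classified a restricted family of queries over such TBoxes. Following Fontaine (2015), Lutz and Wolter (2015) related repairs to constraint satisfaction problems (CSPs), and showed that disjointness of concept names corresponds to the logic MMSNP. Together with the CSP dichotomy (Bulatov 2017; Zhuk 2020), this settles that case. To our knowledge, no classification covers axioms such as $\exists R\sqsubseteq\neg A$, which are characteristic of DL-Lite. With these axioms, discarding one fact may require keeping *some* edge out of unboundedly many, and that edge may itself be matched by the query. This requirement is not monotone in the data, so the known reductions to CSPs do not apply. The similar requirement imposed by closed roles is known to destroy dichotomies (Lutz, Seylan, and Wolter 2019).

Our first contribution is a dichotomy for DL-Lite$_{core}$ with role inclusions, covering all Boolean unions of conjunctive queries without individual names. One propagation algorithm solves all tractable cases. Our second contribution is that the dichotomy fails for DL-Lite$_{\mathcal R}$, the logic behind OWL 2 QL, and that tractability is undecidable there. For these queries, the boundary is thus exactly role disjointness (Table 1).

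| TBox language | Data complexity of each query |
|---|---|
| Disjointness of concept names | **P** or **coNP**-c. (Lutz and Wolter 2015, with the CSP dichotomy) |
| DL-Lite$_{core}$, DL-Lite$^{\mathcal H}_{core}$ | **P** or **coNP**-c. (Theorem 1) |
| DL-Lite$_{\mathcal R}$ | No dichotomy unless **P** = **NP** (Corollary 1) |

*Table 1: AR entailment of Boolean UCQs without individual names.*

Several ingredients come from elsewhere. Our colours adapt the normal forms for MMSNP (Feder and Vardi 1998; Bodirsky, Madelaine, and Mottet 2021). Ramsey's theorem is used to make polymorphisms uniform by Bodirsky and Pinsker (2011) and by Kolmogorov, Rolínek, and Takhanov (2015). Inequality and functionality are familiar sources of non-dichotomy (Feder and Vardi 1998; Hernich et al. 2020), although neither is available in our setting.

Section 2 gives definitions and the results we quote. Sections 3 and 4 establish the dichotomy and its failure, and Section 5 lists what remains open. The longer proofs are in the appendix.

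## 2 DL-Lite and Repair-Based Semantics

**Syntax.** A *role* is a role name $R$ or an inverse $R^-$. A *basic concept* is a concept name or has the form $\exists S$ for a role $S$. A DL-Lite$_{\mathcal R}$ TBox contains axioms $B\sqsubseteq B'$, $B\sqsubseteq\neg B'$, $S\sqsubseteq S'$ and $S\sqsubseteq\neg S'$, for basic concepts $B,B'$ and roles $S,S'$. The last form is *role disjointness*. DL-Lite$^{\mathcal H}_{core}$ omits it, and DL-Lite$_{core}$ also omits $S\sqsubseteq S'$.

An ABox is a finite set of facts $A(a)$ and $R(a,b)$. We regard $R^-(b,a)$ as another name for $R(a,b)$. All conjunctive queries (CQs) and unions of them (UCQs) are Boolean. A query is *constant-free* if it contains no individual name.

**Semantics.** A *repair* of $\mathcal A$ is a maximal $\mathcal T$-consistent subset of $\mathcal A$. For fixed $\mathcal T$ and $q$, the problem $\mathsf{AR}(\mathcal T,q)$ asks whether $\langle\mathcal T,\mathcal A'\rangle\models q$ for every repair $\mathcal A'$ of the input ABox. It belongs to **coNP**.

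**Example 1.** Let $\mathcal T=\{\exists\mathsf{teaches}\sqsubseteq\neg\mathsf{Std},\ \exists\mathsf{teaches}^-\sqsubseteq\neg\mathsf{Cancelled}\}$. Suppose the ABox says that Ann is a student and teaches several courses. A repair can omit $\mathsf{Std}(\mathbf{ann})$ only if it keeps at least one of her teaching facts, and so omits any cancellation of that course. Adding a course weakens this requirement, but it may also create a query match.

**Constraint satisfaction.** Our constraint languages are finite and multi-sorted. A *polymorphism* consists of one operation per sort, and these jointly preserve all relations. The usual single-sorted theory applies through the product of the sorts.

A *Siggers operation* is an idempotent operation satisfying $o(a,r,e,a)=o(r,a,r,e)$. An operation is *cyclic* if it is invariant under cyclic shifts of its arguments. A nonempty subuniverse $B$ *absorbs* an algebra if some term operation returns an element of $B$ whenever at most one argument lies outside $B$. Absorption is transitive. We use four published results.

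- **(F1)** For a fixed language and a fixed $n$, every CSP instance can be turned in polynomial time into an equivalent instance of girth greater than $n$ that maps homomorphically to it (Kun 2013).
- **(F2)** Suppose a language contains all singleton unary relations. Its CSP is in **P** if it has a Siggers polymorphism, and **NP**-hard otherwise (Bulatov, Jeavons, and Krokhin 2005; Siggers 2010; Kearnes, Marković, and McKenzie 2014; Bulatov 2017; Zhuk 2020).
- **(F3)** A finite idempotent algebra with a Siggers operation has a cyclic term operation of every prime arity exceeding its size (Barto and Kozik 2012).
- **(F4)** Let $A,B$ be finite idempotent algebras with a common cyclic term of arity at least two, and without proper absorbing subuniverses. A subdirect subuniverse of $A\times B$ that is connected as a bipartite graph equals $A\times B$ (the Absorption Theorem of Barto and Kozik 2012).

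## 3 A Dichotomy Without Role Disjointness

**Theorem 1.** *For every DL-Lite$^{\mathcal H}_{core}$ TBox $\mathcal T$ and every constant-free UCQ $q$, the problem $\mathsf{AR}(\mathcal T,q)$ is in **P** or **coNP**-complete.*

### Normal Form

In this section ABoxes contain only role facts, and may have isolated elements. We call roles *ports*. If $R(x,y)$ is a fact, then $x$ *has port* $R$ and $y$ is an *$R$-neighbour* of $x$.

Fix a finite set of ports, closed under inverse, with a symmetric irreflexive *conflict* relation. An ABox is *consistent* if no element has two conflicting ports. Fix also a finite set $\mathcal Q$ of connected consistent ABoxes, each with at least one fact. An ABox is *$\mathcal Q$-free* if no member of $\mathcal Q$ maps homomorphically into it.

The problem $\mathsf{Avoid}$ takes an ABox in which each single fact is consistent, and asks whether it has a $\mathcal Q$-free repair.

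**Lemma 1.** *Theorem 1 holds if every problem $\mathsf{Avoid}$ of this form is in **P** or **NP**-hard.*

From now on, assume that $\mathsf{Avoid}$ is not **NP**-hard. Let $n\ge2$ bound the number of elements and of facts in each member of $\mathcal Q$.

### Stances and Colours

A *stance* $t$ gives each element $x$ a conflict-free set $t(x)$ of *asserted* ports. The element *blocks* every port that conflicts with an asserted one. A fact $R(x,y)$ is *alive* if $x$ does not block $R$ and $y$ does not block $R^-$. Let $\mathcal A_t$ be the set of alive facts.

A stance is *witnessed* if for each $R\in t(x)$ some fact $R(x,y)$ is alive. It is *good* if, in addition, $\mathcal A_t$ is $\mathcal Q$-free.

**Lemma 2.** *An ABox has a $\mathcal Q$-free repair iff it has a good stance.*

A *demand for $R$* is a pair $(Z,X)$, where $Z\in\mathcal Q$ and $X$ is a set of elements of $Z$, at least one of which has a port conflicting with $R$. We write $Z^-$ for $Z$ without the facts that give an element of $X$ such a port.

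Let $\mathfrak R$ be the finite set of connected rooted ABoxes with at most $n$ elements, up to isomorphism. For $\tau\subseteq\mathfrak R$, let $W_\tau$ be the disjoint union of its members with their roots identified. A *type* is a maximal $\tau$ for which $W_\tau$ is $\mathcal Q$-free.

**Definition 1 (Colours).** A *colour* is a pair $(t,\tau)$ of a conflict-free set of ports and a type, with the following property. Every $R\in t$ has a demand $(Z,X)$ such that attaching $Z^-$ to $W_\tau$, by identifying all of $X$ with the root, gives a $\mathcal Q$-free ABox.

A colouring $\gamma$ of $\mathcal A$ determines a stance. Let $\mathcal A[\gamma]$ consist of the alive facts and, at each element, a copy of $W_\tau$ for its type $\tau$. The colouring is *valid* if $\mathcal A[\gamma]$ is $\mathcal Q$-free. It is a *solution* if its stance is also witnessed.

**Lemma 3.**

1. *(Gluing.) Let $K_1,K_2$ be $\mathcal Q$-free ABoxes that share only the element $x$. Suppose that, for some type $\tau$, $W_\tau$ maps into both with its root going to $x$. Then $K_1\cup K_2$ is $\mathcal Q$-free.*
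2. *Valid colourings pull back along homomorphisms. A colouring is valid iff it is valid on every sub-ABox induced by at most $n$ elements.*
3. *An ABox has a good stance iff it has a solution.*

Let $E_R$ be the set of colour pairs that are valid on a single fact $R(x,y)$ with $x\ne y$. If $(c,d)\in E_R$, we call $d$ an *$R$-partner* of $c$. If moreover $c$ does not block $R$ and $d$ does not block $R^-$, then $d$ *supplies $R$ to* $c$. Since the members of $\mathcal Q$ are connected,

$$\text{a colour that blocks }R^-\text{ is an }R\text{-partner of every colour.}\tag{1}$$

### The Algorithm

The algorithm keeps a list of colours for each element and records when and why colours are removed.

**Definition 2 (Derivations).** A *derivation* on an ABox removes some colours from some elements, each at a real *time* and for a *reason*. Let $L_{<\theta}(x)$ be the set of colours not removed from $x$ before time $\theta$. The removal of $c$ from $x$ at time $\theta$ must have one of the following reasons.

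- *Invalid:* no valid colouring from the lists $L_{<\theta}$ gives $x$ the colour $c$.
- *Port $R$:* $c$ asserts $R$, and no $R$-neighbour $y$ of $x$ has a colour in $L_{<\theta}(y)$ that supplies $R$ to $c$.

By induction on time, no solution uses a removed colour. The algorithm builds a derivation as follows, and rejects as soon as a list is empty.

- **Step 0.** At successive negative times, and for as long as possible, remove single colours in one of two ways. Either remove $c$ from $x$ for a port reason, or remove it as invalid because it has no $R$-partner in the list of some $R$-neighbour of $x$.
- **Step $j\ge1$.** Pick an element $w$, choosing one that admits a removal for a port reason if possible. At time $2j-1$, make all such removals at $w$. At time $2j$, remove all invalid colours from all elements. Accept if no removal for a port reason is now possible.

Write $L_j(x)$ for the list after step $j$. For $j\ge1$, every colour in $L_j(x)$ occurs at $x$ in a valid colouring from the lists $L_j$.

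The number of steps is linear. It remains to show that the removals at time $2j$ can be computed efficiently, and that acceptance is correct.

### A Tractable Constraint Language

The *history* of an element records the colours removed from it, with their times and reasons. Consider any history that some run, on some ABox, has produced at the end of a step in which all lists remain nonempty. A *sort* is the result of applying an increasing bijection of $\mathbb R$ to the times of such a history.

Let $L(h)$ be the set of colours that the sort $h$ has not removed. Two sorts have the same *order type* if they differ only by an increasing bijection of times. There are finitely many order types.

**Lemma 4.** *Every sort $h$ has a rooted ABox $G_h$ with two properties. Some derivation on $G_h$ gives the root the history $h$, and every colour in $L(h)$ occurs at the root in some solution of $G_h$.*

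Joining two of these ABoxes gives their roots new neighbours, which might supply a port and so undo a removal. The times let us exclude this.

Let $x,y$ have sorts $h,h'$. The fact $R(x,y)$ is *safe* if the following holds for it and for $R^-(y,x)$: whenever $h$ removes $c$ at time $\theta$ for reason $R$, the sort $h'$ has removed, before $\theta$, every colour that supplies $R$ to $c$. With the histories reached after any step of a run, all facts of the input are safe.

Fix a prime $p$ greater than $\kappa^\omega$, where $\kappa$ is the number of colours and $\omega$ is the number of order types.

**Definition 3 (Constraints).** A variable of sort $h$ ranges over $L(h)$. There are three kinds of constraints.

- **(C1)** Let $P$ be an ABox with at most $n$ elements, each carrying a sort, in which every fact is consistent and safe. The constraint says that the colouring of $P$ is valid.
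- **(C2)** Let the colour $s$ assert $R$. Let $h$ be a sort such that $s$ supplies $R^-$ to no colour that $h$ removes for reason $R^-$. The constraint is on $p$ variables of sort $h$. It says that all their colours are $R$-partners of $s$, and that at least one does not block $R^-$.
- **(C3)** A variable has a given colour from its list.

**Lemma 5.** *The CSP of any finite set of these constraints reduces to $\mathsf{Avoid}$ in polynomial time.*

We can now forget the times. Let $\Gamma$ be the language that has one sort per order type and contains the relations of all constraints. A relation does not change when an increasing bijection is applied to all the times involved, so $\Gamma$ is finite.

**Proposition 1.** *$\mathrm{CSP}(\Gamma)$ is in **P**, and $\Gamma$ has an idempotent cyclic polymorphism $f$ of arity $p$.*

*Proof.* Let $\Gamma_m$ consist of the sorts and constraints whose times all lie in $\{1,\dots,m\}$. By Lemma 5 its CSP is not **NP**-hard, so by (F2) it has a Siggers polymorphism.

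Consider an order type with $k$ distinct times. Each $k$-subset of $\{1,\dots,m\}$ determines a sort of that type, and hence one of boundedly many operations on the common list. For large $m$, Ramsey's theorem gives a set $H$ of $n\kappa$ times such that, for sorts with times in $H$, the operation depends only on the order type.

Every constraint involves at most $n\kappa$ times, so it can be moved into $H$. The operations on $H$ therefore form a Siggers polymorphism of $\Gamma$. Now apply (F2), and apply (F3) to the product of the sorts. ∎

### Correctness

*Proof of Theorem 1.* By Lemma 3(2), the valid colourings from the lists $L_{j-1}$ are the satisfying assignments of a $\mathrm{CSP}(\Gamma)$ instance of polynomial size. A colour $c$ survives at $x$ at time $2j$ iff, for some colour $s$ surviving at $w$ at time $2j-1$, that instance is satisfiable with $w=s$ and $x=c$. So the algorithm runs in polynomial time. If it rejects, there is no solution.

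Suppose that it accepts with lists $L$. Regard each $L(x)$ as an algebra with the single operation $f$. The set $\mathcal S$ of valid colourings from these lists is a subdirect subuniverse of their product. Let $\mathcal S'$ be a minimal absorbing subuniverse of $\mathcal S$, and let $L'(x)$ be its projection to $x$. No $L'(x)$ has a proper absorbing subuniverse, since its preimage would properly absorb $\mathcal S'$.

We show that every $\gamma'\in\mathcal S'$ is a solution. Let $s=\gamma'(x)$ assert $R$. As no removal for a port reason is possible, some $R$-neighbour $y$ of $x$ has a colour $u\in L(y)$ that supplies $R$ to $s$. It suffices to show that $b=\gamma'(y)$ does not block $R^-$. Suppose that it does.

Let $V$ be the set of $R$-partners of $s$ in $L(y)$, and let $U$ be the set of those that do not block $R^-$. Then $u\in U$ and $b\in V\setminus U$. The set $V$ is a subuniverse, since $f$ is idempotent and preserves $E_R$ on $L(x)\times L(y)$.

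The colour $s$ was never removed from $x$, so (C2) is a constraint for $s$, $R$ and the sort of $y$. Take a tuple in $V^p$ with an entry in $U$. All its cyclic shifts satisfy (C2), and applying $f$ to them yields a constant tuple that satisfies (C2). Hence $f$ maps our tuple into $U$. By induction on terms:

$$\text{a term with all arguments in }V\text{ takes a value in }U\text{ if some variable occurring in it does.}\tag{2}$$

Choose $\gamma\in\mathcal S$ with $\gamma(y)=u$, and a term witnessing that $\mathcal S'$ absorbs $\mathcal S$. Substitute $\gamma$ for one variable that occurs in the term, and $\gamma'$ for the others. The result lies in $\mathcal S'$, and by (2) its colour at $y$ lies in $U$. So $U\cap L'(y)\neq\emptyset$.

The relation $E_R\cap(L'(x)\times L'(y))$ is subdirect, because it contains the projection of $\mathcal S'$. It is connected, because by (1) the colour $b$ is adjacent to all of $L'(x)$. By (F4) it is the full product, and so $L'(y)\subseteq V$.

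But then (2) shows that $U\cap L'(y)$ absorbs $L'(y)$, and it omits $b$. This is a contradiction.

Thus the algorithm accepts iff there is a solution. By Lemmas 2 and 3, $\mathsf{Avoid}$ is in **P**, and Lemma 1 completes the proof. ∎

## 4 No Dichotomy With Role Disjointness

We show that DL-Lite$_{\mathcal R}$ expresses satisfiability with a programmable amount of padding.

**Definition 4 (Clocks).** A *clock* $M$ consists of a finite alphabet $\Sigma$, an initial symbol $\triangleright$, a set of *tick symbols*, and maps $\delta:\Sigma^2\to\Sigma$ and $\mu:\Sigma\to\{0,1\}$. Its run is given by $\sigma_0=\triangleright$, $i_0=0$ and

$$\sigma_{t+1}=\delta(\sigma_t,\sigma_{i_t}),\qquad i_{t+1}=i_t+\mu(\sigma_{t+1}).$$

A time $t\ge1$ is a *tick* if $\sigma_t$ is a tick symbol. Let $\mathrm{ticks}(N)$ be the number of ticks up to time $N$. The language $\mathsf{SAT}_M$ consists of the pairs $(\varphi,1^N)$ where $\varphi$ is a satisfiable 3CNF with at most $\mathrm{ticks}(N)$ variables.

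A clock is a queue machine: its queue is $\sigma_{i_t}\cdots\sigma_t$, and the last symbol holds its state. By rotating a tape through the queue, it simulates any Turing machine with a "tick" instruction at polynomial overhead.

**Theorem 2.** *There is a DL-Lite$_{\mathcal R}$ TBox $\mathcal T_0$ such that every clock $M$ has a constant-free UCQ $q$ with the following properties.*

1. *$\mathsf{SAT}_M$ many-one reduces to the complement of $\mathsf{AR}(\mathcal T_0,q)$ in polynomial time.*
2. *$\mathsf{AR}(\mathcal T_0,q)$ Turing reduces to $\mathsf{SAT}_M$ in polynomial time.*

*If the TBox may depend on $M$ and the query may contain individual names, then $q$ can be a single CQ. The TBoxes contain only disjointness axioms.*

### Detecting Non-Functional Data

Let $\Theta=\{\mathsf{next},\mathsf{root},\mathsf{own},\mathsf{other},\mathsf{name}\}$, and call its members *ties*. For all distinct $r,s\in\Theta$, each *layer* $\varepsilon\in\{+,-\}$ and each $i\in\{0,1\}$, the TBox $\mathcal T_0$ contains

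$$A^\varepsilon_0\sqsubseteq\neg A^\varepsilon_1,\qquad A^\varepsilon_i\sqsubseteq\neg\exists r^\varepsilon_{1-i},\qquad \exists r^\varepsilon_0\sqsubseteq\neg\exists s^\varepsilon_1,\qquad r^\varepsilon_0\sqsubseteq\neg r^\varepsilon_1 .$$

**Example 2.** Consider one tie in one layer, and the facts $A_0(a)$, $A_1(a)$, $r_0(a,b)$, $r_1(a,b)$. The two repairs are $\{A_0(a),r_0(a,b)\}$ and $\{A_1(a),r_1(a,b)\}$, so $a$ carries a bit. If we add $r_1(a,b')$ with $b'\neq b$, then $\{r_0(a,b),r_1(a,b')\}$ becomes a repair in which $a$ has no bit at all. An individual that must carry a bit, but can choose which one, therefore has a unique successor.

**Definition 5 (Networks).** A *network* has a finite set $V$ of nodes, unary labels, a binary relation for each tie, and nonempty sets $I^\varepsilon(x)\subseteq\{0,1\}$. A node is *flexible* if $I^\varepsilon(x)=\{0,1\}$ for some $\varepsilon$. A flexible node must have at most one successor for each tie. A network is *plain* if all sets $I^\varepsilon(x)$ equal $\{0,1\}$ and all ties are total functions.

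An *assignment* picks bits $x^\varepsilon\in I^\varepsilon(x)$. A *pattern* is a CQ over ties, labels and atoms $x^\varepsilon=i$. An assignment is *good* for a set of patterns if none of them matches.

The two bits of a node can be read as a Belnapian value, recording "told true" and "told false".

**Lemma 6.** *Every finite set of patterns has a constant-free UCQ $q$ such that the complement of $\mathsf{AR}(\mathcal T_0,q)$ many-one reduces to the existence of a good assignment. For plain networks there is also a converse reduction. The same holds for a single CQ with individual names, over a TBox of the same form with more ties.*

### The Patterns

The input may pin any node and then give it arbitrary successors, so only flexible nodes can be trusted. We therefore make the value of each propositional variable travel along its own path. That path runs the clock, lists the names of the variables, and compares its list with the lists of other paths.

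The labels are the members of $\Sigma\times\{0,1\}$ and of $\{+,-\}^3$, together with $\mathsf{cmp}$ and $\mathsf{end}$. We use functional notation: for instance, $\mathsf{own}(y)=\mathsf{next}(\mathsf{own}(x))$ abbreviates three tie atoms with fresh variables, and $\mathrm{lab}(x)=\lambda$ abbreviates a label atom. Disjunctions are expanded into several patterns.

The condition $\mathrm{Start}(x)$ says that $\mathrm{lab}(x)=(\triangleright,0)$ and $\mathsf{root}(x)=\mathsf{own}(x)=x$. The condition $\mathrm{Step}(x,y)$ says that $\mathsf{next}(x)=y$, that $\mathsf{root}(y)=\mathsf{root}(x)$, and that one of the following holds.

- **(S1)** *Run the clock.* We have $\mathrm{lab}(x)=(\sigma,e)$, $\mathrm{lab}(\mathsf{own}(x))\in\{\sigma'\}\times\{0,1\}$ and $\mathrm{lab}(y)=(\sigma'',e')$, where $\sigma''=\delta(\sigma,\sigma')$. Also $\mathsf{own}(y)=\mathsf{next}^{\mu(\sigma'')}(\mathsf{own}(x))$. Either $e'=e$, or else $e'=1$, $\sigma''$ is a tick symbol and $\mathsf{name}(y)=\mathsf{root}(y)$.
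- **(S2)** *Begin a comparison.* We have $\mathrm{lab}(x)\in(\Sigma\times\{1\})\cup\{\mathsf{end}\}$, $\mathrm{lab}(y)=\mathsf{cmp}$, $\mathsf{own}(y)=\mathsf{root}(y)$ and $\mathsf{other}(y)=\mathsf{name}(y)$.
- **(S3)** *Compare.* We have $\mathrm{lab}(x)=\mathsf{cmp}$, $\mathsf{name}(y)=\mathsf{name}(x)$, $\mathsf{own}(y)=\mathsf{next}(\mathsf{own}(x))$ and $\mathsf{other}(y)=\mathsf{next}(\mathsf{other}(x))$. In addition, one of the following holds:
  - $\mathrm{lab}(y)=\mathsf{cmp}$, and $\mathsf{own}(y)$ and $\mathsf{other}(y)$ have labels in $\Sigma\times\{0,1\}$ and a common $\mathsf{name}$;
  - $\mathrm{lab}(y)=\mathsf{end}$, and $\mathsf{own}(y)$ and $\mathsf{other}(y)$ both have label $\mathsf{cmp}$.

The patterns are as follows.

- **(P0)** A node has two different labels.
- **(P1)** $\mathrm{Start}(x)$ and $x^+=x^-=0$.
- **(P2)** $\mathrm{Step}(x,y)$, $x^\varepsilon=1$ and $y^\varepsilon=0$, for some $\varepsilon$.
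- **(P3)** A node $z$ has label $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$, with $\mathsf{own}(z)=x_1$, $\mathsf{other}(z)=x_2$ and $\mathsf{name}(z)=x_3$. For each $i$, we have $\mathrm{lab}(x_i)=\mathsf{end}$, $x_i^{\varepsilon_i}=1$ and $\mathsf{name}(x_i)=\mathsf{root}(x_{i+1})$, with indices modulo 3.

### The Reductions

*Proof of Theorem 2.* By Lemma 6 it suffices to work with networks.

**Lower bound.** Let $\varphi$ have $k$ variables, where $1\le k\le\mathrm{ticks}(N)$; other inputs are trivial. For the $i$-th variable, build a path with first node $s_i$, which is the $\mathsf{root}$ of all its nodes.

The first $N+1$ nodes follow the clock as in (S1). The node at the $j$-th tick has name $s_j$ for $j\le k$, and the other nodes among these have name $s_1$. The second label component becomes 1 at the $i$-th tick. Then, for each $j\le k$, append a block of $N+2$ nodes with name $s_j$, following (S2) and (S3). Call the last node of this block $e_{ij}$.

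For a clause on the variables $i,j,l$, add a node whose $\mathsf{own}$, $\mathsf{other}$ and $\mathsf{name}$ are $e_{ij},e_{jl},e_{li}$. Label it with the signs that falsify its literals. Let all unspecified ties be loops, and leave all bits free. This network is plain.

In a good assignment each $s_i$ has a bit set, and that bit propagates along its path. Choosing one such sign for each variable satisfies $\varphi$, by (P3). Conversely, a satisfying valuation gives a good assignment, in which each path carries only the sign of its variable.

**Upper bound.** Take any network, and reject if (P0) matches. The conditions Start and Step do not depend on the bits. A *trace* is a Step-path of flexible nodes that begins at a Start node. Ties are partial functions on flexible nodes, so a trace $x_0,x_1,\dots$ satisfies $x_{t+1}=\mathsf{next}(x_t)$ and $\mathsf{root}(x_t)=x_0$. It is thus determined by its first node and its length.

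Call a Start node $s$ *complete* if one of its traces finishes at a node labelled $\mathsf{end}$. Let $x_0,\dots,x_m$ be the part of that trace labelled in $\Sigma\times\{0,1\}$. The *profile* of $s$ is the sequence $\mathsf{name}(x_1),\dots,\mathsf{name}(x_m)$, with undefined entries allowed.

*Claim 1. At most $\mathrm{ticks}(|V|)$ complete nodes have any given profile.*

By induction using (S1), $x_t$ carries the symbol $\sigma_t$ and $\mathsf{own}(x_t)=x_{i_t}$ for $t\le m$. Since (S2) applies at $x_m$, we have $s=\mathsf{name}(x_t)$ for some tick $t\le m$. The nodes $x_0,\dots,x_m$ are distinct, as otherwise the trace would cycle among them. So $m<|V|$, and the claim follows.

*Claim 2. If traces from $s$ and $s'$ finish at nodes $x,x'$ labelled $\mathsf{end}$, and $\mathsf{name}(x)=\mathsf{root}(x')$, then $s$ and $s'$ have the same profile.*

In the comparison block that finishes at $x$, the ties $\mathsf{own}$ and $\mathsf{other}$ begin at $s$ and $s'$ and advance together along the two traces. By (S3), they see equal names and reach the label $\mathsf{cmp}$ simultaneously.

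Now let $v$ choose a sign for each Start node, and let $U^\varepsilon=\{x\mid I^\varepsilon(x)=\{1\}\}$. Let $\gamma_v$ set bit $\varepsilon$ exactly at the nodes that are Step-reachable from $U^\varepsilon\cup\{s\mid v(s)=\varepsilon\}$. Each $\gamma_v$ avoids (P1) and (P2), and every assignment avoiding them lies pointwise above some $\gamma_v$. Moreover, (P3) mentions only bits equal to 1. So a good assignment exists iff some $\gamma_v$ respects the sets $I^\varepsilon$ and avoids (P3).

Reject if a node with $I^\varepsilon=\{0\}$ is reachable from $U^\varepsilon$. If such a node is reachable from a Start node $s$, record the unit clause $v(s)\ne\varepsilon$.

Assume these unit clauses, and consider the condition that $\gamma_v$ sets bit $\varepsilon$ at $x$. It is true if $x$ is reachable from $U^\varepsilon$. Otherwise, any path to $x$ from a Start node with sign $\varepsilon$ has $I^\varepsilon=\{0,1\}$ throughout, and is therefore a trace. The condition is then equivalent to $v(\mathsf{root}(x))=\varepsilon$ if some trace finishes at $x$, and is false if none does.

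Each potential match of (P3) thus gives a clause with at most three literals on complete nodes. By Claim 2, these nodes share a profile. By Claim 1, every connected component of the resulting 3CNF with more than one variable has at most $\mathrm{ticks}(|V|)$ variables. One query to $\mathsf{SAT}_M$ decides each such component, and the remaining components are trivial. ∎

**Corollary 1.** *Assume **P** ≠ **NP**.*

1. *For some constant-free UCQ $q$, the problem $\mathsf{AR}(\mathcal T_0,q)$ is neither in **P** nor **coNP**-hard. The same holds for some DL-Lite$_{\mathcal R}$ TBox and a single CQ.*
2. *Given $q$, it is undecidable whether $\mathsf{AR}(\mathcal T_0,q)$ is in **P**, and also whether it is **coNP**-hard.*

*Proof.* Encode 3CNFs over $k$ variables as strings of length $8k^3$. The construction of Ladner (1975) gives a set $K$, decidable in time polynomial in $k$, such that 3SAT restricted to $k\in K$ is neither in **P** nor **NP**-hard under Turing reductions.

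Let $M$ examine $k=1,2,\dots$ and, whenever $k\in K$, tick until it has made $k$ ticks in total. Each $k\in K$ is reached in polynomial time. If $\mathrm{ticks}(N)\ge1$, then some $k\in K$ satisfies $\mathrm{ticks}(N)\le k\le N$. By adding unused variables, we see that $\mathsf{SAT}_M$ is polynomially equivalent to the restricted problem. This proves (1).

For (2), let $M$ simulate a given Turing machine and keep ticking once it halts. Then $\mathsf{SAT}_M$ is **NP**-complete if the machine halts, and in **P** otherwise. The query of Theorem 2 is computable from $M$. ∎

Our TBoxes derive no new assertions, so the corollary also holds for the closed-repair semantics CAR.

## 5 Conclusion and Discussion

For constant-free UCQs, AR entailment has a **P**/**coNP** dichotomy in DL-Lite$^{\mathcal H}_{core}$ and, unless **P** = **NP**, none in DL-Lite$_{\mathcal R}$. This sharpens the contrast with paraconsistent querying, which stays in $\mathbf{AC}^0$ throughout DL-Lite$_{\mathcal R}$.

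The two proofs also explain the boundary. Without role disjointness, a repair makes its choices at individuals, where all neighbours share them, and an absorption argument handles the requirement to keep some edge. With role disjointness, choices can be private to an edge, and this suffices to recognise functional data.

Several questions remain open. Theorem 1 does not cover queries with individual names or answer variables, and we have not given a procedure that decides which of its two cases applies. Our single-CQ counterexample uses individual names, and we do not know whether they can be avoided. Finally, the classification is open for Horn logics such as $\mathcal{EL}_\bot$, whose conflicts have unbounded size.

## A Proofs of Section 3

### Proof of Lemma 1

By Calvanese et al. (2007), $q$ has a constant-free UCQ rewriting that holds in a $\mathcal T$-consistent ABox iff $q$ is entailed. Without role disjointness, an ABox is inconsistent iff some individual is asserted to belong to basic concepts $B,B'$, possibly equal, with $\mathcal T\models B\sqsubseteq\neg B'$.

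Facts that are inconsistent on their own belong to no repair, and inconsistent disjuncts match in no repair. We discard both, together with unsatisfiable symbols and symbols that occur in neither $\mathcal T$ nor $q$.

Replace each concept name $A$ by a role $R_A$ that inherits the conflicts of $A$, and whose inverse has no conflicts. Replace each atom $A(x)$ by $R_A(x,z)$ with $z$ fresh. For each $a$, the facts $R_A(a,\cdot)$ are kept or dropped together in every repair, so the new problem is equivalent to the old one.

A repair falsifies the rewriting iff, for some choice of one connected component from each disjunct, it is free of the chosen components. The complement of $\mathsf{AR}(\mathcal T,q)$ is therefore a finite union of problems $\mathsf{Avoid}$. Take a minimal subfamily with the same union.

If all its members are in **P**, so is the union. Otherwise some member is **NP**-hard. By minimality, some ABox $\mathcal A_0$ belongs to that member and to no other. Each member contains a disjoint union of two ABoxes iff it contains both. So $\mathcal A\mapsto\mathcal A\uplus\mathcal A_0$ reduces the hard member to the union. ∎

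### Proof of Lemma 2

Given a $\mathcal Q$-free repair, let each element assert the ports it has in the repair. By maximality, the alive facts are exactly those of the repair, so this stance is good.

For the converse, we first record a property of inclusion-minimal good stances $t$.

> (∗) If $R\in t(x)$, then there are a demand $(Z,X)$ for $R$ and a homomorphism $Z^-\to\mathcal A_t$ that sends $X$ to $x$.

Indeed, dropping $R$ from $t(x)$ keeps the stance witnessed, so it creates a match of some $Z\in\mathcal Q$. The only revived facts are ones that give $x$ a port conflicting with $R$. Take $X$ to be the preimage of $x$.

Call $R^-$ *useful* if, for some demand $(Z,X)$ for $R$ and a fresh element $y$, the ABox $Z^-\cup\{R(x,y)\mid x\in X\}$ is $\mathcal Q$-free.

*No two useful ports conflict.* Suppose that $R^-$ and $S^-$ do, with demands $(Z,X)$ and $(Z',X')$. We reduce from satisfiability of CNFs in which each clause is all-positive or all-negative (Gold 1978). We may assume that each variable occurs with both signs.

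Take the variables as elements. For each positive clause, add a copy of $Z$ and facts $R(x,y)$ for all $x\in X$ and all variables $y$ of the clause. Treat negative clauses likewise, using $Z'$, $X'$ and $S$.

A $\mathcal Q$-free repair omits a fact from each copy. As the copy is consistent, the repair keeps one of the facts added for that clause. No variable keeps both ports $R^-$ and $S^-$, so the formula is satisfiable.

Conversely, given a satisfying valuation, keep the added $R$-facts into true variables and the added $S$-facts into false ones. This set is consistent, so it extends to a repair. The repair contains no other added facts, and only facts of $Z^-$ or $Z'^-$ from each copy. It therefore maps into the disjoint union of the two $\mathcal Q$-free ABoxes that witness usefulness. So $\mathsf{Avoid}$ is **NP**-hard, contrary to our assumption.

Now let $t$ be a minimal good stance, and choose an alive witness $R(x,y)$ for each $R\in t(x)$. By (∗), $R^-$ is useful. Each port that the chosen facts give to an element is thus either asserted there, or useful and not blocked there. So the chosen facts are consistent and extend to a repair. Every dead fact conflicts with a chosen one, so this repair lies inside $\mathcal A_t$. ∎

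### Proof of Lemma 3

(1) A match of $Z\in\mathcal Q$ that avoids $x$ lies within one $K_i$, which is impossible. Otherwise, take the facts of $Z$ that are mapped into $K_1$, and identify the preimages of $x$ to form a root. Since $Z$ is connected, the result $\rho$ belongs to $\mathfrak R$. The ABox $W_{\tau\cup\{\rho\}}$ maps into $K_1$, so $\rho\in\tau$ by maximality. Hence $\rho$ maps into $K_2$ at $x$, and all of $Z$ maps into $K_2$. This is a contradiction.

(2) A homomorphism $g:\mathcal A'\to\mathcal A$ extends to one from $\mathcal A'[\gamma\circ g]$ to $\mathcal A[\gamma]$. Any match in $\mathcal A[\gamma]$ meets at most $n$ of the attached copies of the $W_\tau$, counting their roots.

(3) The stance of a solution is good. Conversely, take a minimal good stance $t$. Attach members of $\mathfrak R$ at elements of $\mathcal A$, starting from $\mathcal A_t$, for as long as the ABox remains $\mathcal Q$-free. Call the result $K$, and let $\tau(x)$ be the set attached at $x$. Every member of $\mathfrak R$ that maps into $K$ at $x$ belongs to $\tau(x)$, since attaching it is harmless.

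If $\rho\notin\tau(x)$, attaching $\rho$ at $x$ creates a match. As in (1), the part of that match in $K$ belongs to $\tau(x)$. So $W_{\tau(x)\cup\{\rho\}}$ is not $\mathcal Q$-free, and $\tau(x)$ is a type. By (∗), each pair $(t(x),\tau(x))$ is a colour. These colours form a solution. ∎

### Proof of Lemma 4

Changing the times by an increasing bijection preserves derivations. So it suffices to fix a run on $\mathcal A$ and construct an ABox $G(x,j)$ for the history of $x$ after step $j$. We use induction on $j$.

*Base case.* Let $L_0(x)=\{c_1,\dots,c_m\}$. Define an ABox $H$ on the pairs $(z,\bar e)$, where $z$ is an element of $\mathcal A$ and $\bar e\in L_0(z)^m$. It has an $R$-fact from $(z,\bar e)$ to $(z',\bar e')$ iff $R(z,z')\in\mathcal A$ and $(e_i,e_i')\in E_R$ for all $i$.

Step 0 ran until no removal was possible, which has two consequences.

- Each $(z,\bar e)$ has an $R$-neighbour over every $R$-neighbour of $z$.
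- If $e_i$ asserts $R$, then the $i$-th coordinate of some $R$-neighbour of $(z,\bar e)$ supplies $R$ to $e_i$.

View $H$ as a multigraph whose edges are its facts. Like every finite multigraph, it has a finite covering with no cycle of length at most $n$. Let $G(x,0)$ be such a covering, rooted over $(x,(c_1,\dots,c_m))$. Coverings inherit the two properties above.

Any $n$ elements induce a forest. By Lemma 3(1) and (2), each coordinate is therefore a valid colouring, and by the second property it is a solution.

Give every element over $z$ the history of $z$. The removals as invalid are justified by the first property. The removals for a port reason are justified because all $R$-neighbours lie over $R$-neighbours of $z$.

*Inductive step.* For each element $w$, let $i(w)=j'-1$ if $j'$ is the last step up to $j$ in which $w$ was picked. Let $i(w)=0$ if there is no such step. Take a copy of $\mathcal A$, rooted at $x$. For every $w$, every port $R$ and every $R$-neighbour $y$ of $w$, add a fresh copy of $G(y,i(w))$, with an $R$-fact from $w$ to its root. This is $G(x,j)$.

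Give the copy of $\mathcal A$ the derivation up to step $j$, and keep the derivations of the attached ABoxes. Removals as invalid stay justified in a larger ABox. For port reasons, only the new facts need checking.

- A removal at $w$ for a port reason depends only on removals made by the end of step $i(w)$. The attached roots have all of these.
- An attached root over $y$ gains only the neighbour $w$. This is a neighbour of $y$ in $\mathcal A$, and it carries its history up to step $j\ge i(w)$.

So we have a derivation.

Let $c\in L_j(x)$, and choose a valid colouring $\gamma$ of $\mathcal A$ from the lists $L_j$ with $\gamma(x)=c$. For each port $R$ asserted by $\gamma(w)$, some $R$-neighbour $y$ has a colour in $L_{i(w)}(y)$ that supplies it. Give that colour to the corresponding attached root. Give each remaining attached root, lying over some $y$, the colour $\gamma(y)$.

Extend these colours to solutions of the attached ABoxes by induction. The resulting colouring is witnessed, and it is valid by gluing. ∎

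### Proof of Lemma 5

By (F1), assume that the instance has girth greater than $n$. Call a variable *pinned* if it has a constraint (C3), and *free* otherwise. Reject if two pins disagree.

We build an ABox $\mathcal A$. Each free variable of sort $h$ becomes the root of a fresh copy of $G_h$. Each constraint (C1) or (C2) contributes a *fragment*, which consists of its free variables and fresh *inner* elements. For a colouring $\gamma$ of the free variables, the notation $F[\gamma]$ applies blocking and attaches the $W_\tau$ at those variables only.

*Fragments for (C1).* Obtain $P'$ from $P$ by making the pinned elements inner, attaching the $W_\tau$ of their colours, and deleting the facts that their colours block. Then $P'[\gamma]$ is $\mathcal Q$-free iff $\gamma$ and the pins colour $P$ validly.

The inner elements of $P'$ may have conflicts, so we unfold it. Consider all ABoxes $Y$, up to isomorphism, with the following properties:

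- $Y$ consists of the free variables of $P$ and at most $n$ inner elements;
- no inner element of $Y$ has conflicting ports;
- $Y$ maps into $P'$, fixing the free variables and sending inner elements to inner elements.

The fragment $\widehat P$ is the union of these ABoxes, with disjoint inner elements. It maps into $P'$.

Conversely, consider a match of $Z\in\mathcal Q$ in $P'[\gamma]$. Take the facts of $Z$ that go into $P'$, and replace each element mapped to a free variable by that variable. Since $Z$ is consistent, the result is one of the ABoxes $Y$. Hence $\widehat P[\gamma]$ is $\mathcal Q$-free iff $P'[\gamma]$ is.

*Fragments for (C2).* Reject if a pinned argument is not an $R$-partner of $s$. For each free argument $y$, add the fragment just described for the single fact $R(x,y)$, with $x$ pinned to $s$.

If some pinned argument does not block $R^-$, nothing more is added. Otherwise, reject if there is no free argument. In the remaining case, take the demand $(Z,X)$ that Definition 1 provides for $s$ and $R$. Add a copy of $Z$, and facts $R(x,y)$ for all $x\in X$ and all free arguments $y$.

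*A satisfying assignment $\gamma$ gives a good stance.* Extend $\gamma$ to solutions of the copies of $G_h$, using Lemma 4. Let the elements of each added set $X$ assert $R$, and let all other inner elements assert nothing. This stance is witnessed, because (C2) holds.

The alive part of each fragment, with the $W_\tau$ attached at its free variables, is $\mathcal Q$-free. For (C1) we have shown this. For (C2), that part maps into a star. The centre of the star carries the $W_\tau$ of $s$, together with $Z^-$ attached as in Definition 1, and its leaves carry $R$-partners of $s$. The star is $\mathcal Q$-free by gluing.

A match would use facts from at most $n$ fragments. By the girth bound these form a forest, so gluing excludes the match.

*A solution $\gamma$ of $\mathcal A$ gives a satisfying assignment.* An inner element of some $\widehat P$ asserts only ports that it has, so it blocks none of its own facts. Hence $\widehat P[\gamma]$ is $\mathcal Q$-free. Thus every $P$ is coloured validly, and the arguments of each (C2) are $R$-partners of $s$.

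If none of the added facts $R(x,y)$ of a (C2) fragment were alive, then the elements of its copy of $Z$ would assert only ports that they have in $Z$. All of $Z$ would then be alive. So some argument does not block $R^-$.

It remains to show that each free variable of sort $h$ has its colour in $L(h)$. Suppose that $\gamma$ uses a colour removed in one of the derivations on the copies of $G_h$. Take such a removal with the earliest time $\theta$.

Its reason cannot be "invalid", since $\gamma$ restricts to a valid colouring of that copy from the lists $L_{<\theta}$. So the reason is a port $S$, and $\gamma$ has an alive witness for $S$. This witness cannot lie in the copy, as the colour at its other end would supply $S$. The element is therefore a free variable $v$, and the witness lies in a fragment.

- In a (C1) fragment, the witness maps to an alive fact $S(v,y)$ of $P$. The colour of $y$, whether pinned or free, is not removed before $\theta$. By validity it supplies $S$ to $\gamma(v)$. This contradicts safety.
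- In a (C2) fragment, $S=R^-$ and $\gamma(v)$ is an $R$-partner of $s$. So $s$ supplies $R^-$ to $\gamma(v)$, which contradicts the condition in (C2).

By Lemmas 2 and 3(3), the instance is satisfiable iff $\mathcal A$ has a $\mathcal Q$-free repair. ∎

## B Proofs of Section 4

### Proof of Lemma 6

*From ABoxes to networks.* The TBox has only disjointness axioms, so entailment from a consistent ABox is query evaluation. Conflicting facts have the same first argument and the same layer. A repair is therefore an independent choice of a *local repair* for each individual and layer, together with all remaining facts.

Call a local repair of $a$ *visible with bit $i$* if it contains $A^\varepsilon_i(a)$ and, for every tie $r$, some fact $r^\varepsilon_i(a,\cdot)$. It then consists of all facts of $a$ with layer $\varepsilon$ and index $i$. Call $a$ a *node* if all its local repairs, in both layers, are visible.

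Put $I^\varepsilon(a)=\{i\mid A^\varepsilon_i(a)\in\mathcal A\}$. Then $a$ is a node iff each layer satisfies one of the following conditions.

- $I^\varepsilon(a)=\{i\}$, and $a$ has an $r^\varepsilon_i$-successor for every tie $r$, but no fact of index $1-i$ in this layer.
- $I^\varepsilon(a)=\{0,1\}$, and for every tie $r$, the $r^\varepsilon_0$-successors and the $r^\varepsilon_1$-successors of $a$ form the same singleton.

For necessity in the second case, observe that $r^\varepsilon_0(a,b)$ and $r^\varepsilon_1(a,b')$ with $b\ne b'$ extend to a local repair containing neither $A^\varepsilon_0(a)$ nor $A^\varepsilon_1(a)$. For sufficiency, observe that no consistent set then contains facts of $a$ of both indices in this layer. The first case is immediate.

Join nodes $a,b$ by the tie $r$ if $r^\varepsilon_i(a,b)\in\mathcal A$ for both layers $\varepsilon$ and all $i\in I^\varepsilon(a)$. Treat labels as concept names. This gives a network, computable in polynomial time. Every plain network arises in this way, from the ABox that contains all four bit facts for each node and all four versions of each edge.

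*The UCQ.* Take a pattern, and choose bits $\beta(y,\varepsilon)$ for all its variables in agreement with its bit atoms. Call these variables *main*. Write $r\langle y,z\rangle$ for the two atoms $r^\varepsilon_{\beta(y,\varepsilon)}(y,z)$, one per layer. The corresponding disjunct contains:

- the label atoms of the pattern;
- the atoms $A^\varepsilon_{\beta(y,\varepsilon)}(y)$;
- $r\langle y,z\rangle$ for each tie atom $r(y,z)$;
- an atom $r^\varepsilon_{\beta(y,\varepsilon)}(y,z')$, with a fresh $z'$, for every main variable $y$, tie $r$ and layer $\varepsilon$.

Let $q$ be the union of all these disjuncts. Every repair induces an assignment on the nodes, and it satisfies $q$ if that assignment is not good.

Conversely, extend a good assignment to a repair by making each non-node invisible in some layer. Main variables can then be mapped only to nodes, so this repair falsifies $q$.

*A single CQ.* We use the familiar device of letting dummy facts satisfy all disjuncts but one (see, e.g., Gutiérrez-Basulto et al. 2015). The extra difficulty is that the input need not contain the intended dummies.

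Let $q_1,\dots,q_m$ be the disjuncts, with disjoint variables. Add ties $t_g,s_g$ for $g\le m$, and extend the TBox accordingly. Take individual names $c_1,\dots,c_m$ and a new variable $w$. Obtain $q_h^+$ from $q_h$ by adding, for every main variable $y$, the atoms

$$t_g\langle y,c_g\rangle\ \ (\text{all }g),\qquad t_h\langle y,w\rangle,\qquad s_g\langle y,c_g\rangle\ \ (g\ne h),\qquad s_h\langle y,w\rangle .$$

Replace the variables of each $q_h^+$, other than $w$, by fresh individual names. Let $G$ be the set of all facts obtained by then substituting some $c_g$ with $g\ne h$ for $w$. The set $G$ is consistent. The CQ is $q^*=G\wedge q_1^+\wedge\dots\wedge q_m^+$.

Consider any ABox. If a fact of $G$ is missing or takes part in a conflict, then some repair falsifies $q^*$. Otherwise $G$ lies in every repair.

Define nodes using the enlarged set of ties. If $q^*$ has a match that sends all main variables to non-flexible nodes, then this match lies in every repair. Suppose there is no such match. Call a node *marked* if it has $t_g$-facts and $s_g$-facts to $c_g$, for every $g$ and in both layers. Restrict the network to the marked nodes and the original ties.

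A match of $q_h$ on marked nodes extends to $q^*$, by sending $w$ to $c_h$ and the other conjuncts into $G$.

Conversely, take a match of $q^*$ in a repair where every non-node is invisible in some layer. Some main variable, say of $q_h^+$, goes to a flexible node. That node has a unique $t_h$-successor in one layer, so $w$ goes to $c_h$. All main variables of $q_h^+$ then go to marked nodes. Hence some repair falsifies $q^*$ iff the restricted network has a good assignment.

Finally, given a plain network, take its ABox, add $G$, and give every node all four versions of the ties $t_g$ and $s_g$ to $c_g$, for every $g$. In any match, $w$ goes to some $c_h$. The main variables of $q_h^+$ then need $s_g$-facts to $c_g$ for all $g$. An individual that comes from $q_g^+$ has no $s_g$-fact to $c_g$, so these variables go to nodes of the given network. Thus a repair satisfies $q^*$ iff its assignment is not good. ∎
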